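\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{pb}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathsf E}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\FS}{\mathrm{FS}_{p,q}}

\begin{document}

\title[The noncommutative Fefferman--Stein inequality]{The noncommutative Fefferman--Stein maximal inequality: a counterexample and the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<q<p<\infty$. We show that the Fefferman--Stein maximal inequality on $L_p(\ell_q)$ is false for operator-valued functions when
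$$q\le \frac{2p}{p+1}.$$
This condition is optimal. For all larger $q$ the inequality holds for matrix-valued functions, with a constant independent of the size of the matrices. The threshold is the same for noncommutative martingales, for Hardy--Littlewood averages, for the heat and Poisson semigroups, and for the class of ergodic averages of positive contraction semigroups. As a consequence, Muckenhoupt's theorem fails on $L_q$, $1<q<2$, for operator-valued $A_1$ weights.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1<q<p<\infty$. Given a strongly continuous semigroup $\{T_t\}_{t>0}$ of positive contractions on $L_p(X)$, put $A_t=\frac1t\int_0^tT_s\,ds$. Then
\begin{equation}\label{classical}
\Big\|\Big(\sum_k\sup_{t>0}|A_tf_k|^q\Big)^{1/q}\Big\|_p\lesssim\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p .
\end{equation}
Throughout, constants hidden in $\lesssim$ depend only on the exponents. For translations of $\R$, \eqref{classical} is the theorem of Fefferman and Stein \cite{FS}. Charpentier and Del\'eaval \cite{CD} proved it for Dunford--Schwartz semigroups. Xu \cite{Xu} proved it for all semigroups of regular contractions, with any UMD lattice in place of $\ell_q$.

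For a single function, maximal inequalities have a well developed noncommutative theory. It includes Junge's Doob inequality \cite{Ju}, Mei's Hardy--Littlewood inequality \cite{Me} and the maximal ergodic theorem of Junge and Xu \cite{JX}. All three hold in the full classical range $p>1$. We know of no published noncommutative version of \eqref{classical}. We show here that such a version is false in general, and we determine exactly when it is true.

\smallskip

The question is whether the constants depend on the dimension, so we work with finite dimensional von Neumann algebras $\M$, equipped with a faithful trace $\tau$. Define $r$ by $1/r=1/q-1/p$. For a finite sequence $x=(x_k)$ of selfadjoint elements of $\M$ let
$$\|x\|_{p,q}=\sup\Big\{\Big(\sum_k\|ax_ka\|_q^q\Big)^{1/q}:\ a\ge0,\ \|a\|_{2r}\le1\Big\}.$$
On positive sequences this is the norm of Pisier's space $L_p(\M;\ell_q)$ \cite{Pi}. The Lieb--Thirring inequality $\tau((axa)^q)\le\tau(a^qx^qa^q)$ and H\"older's inequality give
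\begin{equation}\label{naive}
\|x\|_{p,q}\le\Big\|\Big(\sum_kx_k^q\Big)^{1/q}\Big\|_p,\qquad x_k\ge0,
\end{equation}
with equality if $\M$ is commutative. Multiplying $\tau$ by $c$ multiplies both sides by $c^{1/p}$. For functions $f_k$ with values in the $d\times d$ matrices $M_d$ we set $\|f\|_{p,q}^p=\int\|f(\xi)\|_{p,q}^p\,d\xi$. By H\"older's inequality, this agrees with the first definition on algebras of step functions.

As usual, maximal functions are replaced by majorants for the operator order. A family $(S_t)$ of positive maps \emph{satisfies $\FS$} if there is a constant $C$ such that every finite positive sequence $(x_k)$ admits a sequence $(y_k)$ with
$$S_tx_k\le y_k\quad\text{for all }t,k,\qquad\text{and}\qquad\|y\|_{p,q}\le C\|x\|_{p,q}.$$
Operators on $L_p(X)$ act entrywise on $M_d$-valued functions, and in that case we require $C$ to be independent of $d$. For $d=1$ and $S_t=A_t$ we recover \eqref{classical}.

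\smallskip

Our main result is the following counterexample. In it, $\E_\nu$ denotes the conditional expectation onto the dyadic intervals of length $2^{-\nu}$.

\begin{thm}\label{main}
Let $1<q\le 2p/(p+1)$. For every $C$ there are an integer $d$ and finitely many dyadic step functions $f_k:[0,1)\to M_d$, $f_k\ge0$, with the following property. If $g_k\ge \E_\nu f_k$ for all $\nu$ and $k$, then
$$\|g\|_{p,q}>C\,\Big\|\Big(\sum_kf_k^q\Big)^{1/q}\Big\|_p .$$
\end{thm}

The two sides of \eqref{naive} are the two natural ways to measure a positive sequence. Theorem~\ref{main} uses the larger one for $f$ and the smaller one for $g$. So the inequality fails whichever is adopted.

The next theorem shows that there is no other obstruction.

\begin{thm}\label{char}
For $1<q<p<\infty$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $q>2p/(p+1)$.
\item The conditional expectations of every filtration of every $(\M,\tau)$ satisfy $\FS$, with a constant depending only on $p$ and $q$.
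\item The averages $B_tf(\xi)=\frac1{2t}\int_{\xi-t}^{\xi+t}f$ on $\R$ satisfy $\FS$.
\item The ergodic averages of every strongly continuous semigroup of positive contractions on a space $L_p(X)$ satisfy $\FS$.
\item The heat semigroup on $\R$ satisfies $\FS$. Equivalently, the Poisson semigroup does.
\end{enumerate}
\end{thm}

Thus $\FS$ holds for all $p>q$ if $q\ge2$, and only for $p<q/(2-q)$ if $q<2$. We leave aside the range $q\ge p$. It lies between the cases $q=p$ and $q=\infty$, both of which reduce to a single function.

The exponent $2p/(p+1)$ has appeared before in a sufficient condition. Musat \cite{Mu} showed by interpolation that the Schatten class $S_q$ has the operator space $\mathrm{UMD}_p$ property for $2p/(p+1)<q<2p$; see the appendix of \cite{Qi} for the precise scope of her argument. We use no UMD property here. Growth with the dimension is also known in the matrix Carleson embedding theorem \cite{NPTV}, where it comes from the behaviour of the triangular projection at the endpoint $S_1$.

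\smallskip

The counterexample rests on three observations. The Rudin--Shapiro polynomial \cite{Ru} of degree $n$ in two free variables is bounded. It splits into essentially $\sqrt n$ pieces whose square function is large; this is a form of the growth seen in Haagerup's inequality \cite{Ha,KS}. Finally, the pieces are cut out by an ordering, and Ramsey's theorem carries this ordering from the free group to matrices.

Section~\ref{sec-neg} contains this construction. Theorem~\ref{char} is proved in section~\ref{sec-pos}. The last section gives two consequences and two problems.

\section{Proof of Theorem~\ref{main}}\label{sec-neg}

We begin in the group algebra of the free group on two letters $\la,\lb$. Write $\tau_0$ for the coefficient of the identity and $\|\cdot\|_2$ for the $\ell_2$-norm of the coefficients. A word is \emph{positive} if it contains no inverse letter. For such a word $w$, let $\phi(w)$ be the number of occurrences of $\lb\la$ in $w$. Given an even integer $J\ge2$, put $n=J^2/4$ and
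$$F_j=2^{-n/2}\sum_{\phi(w)=j}w\quad(j\in\Z),\qquad F=\sum_j(-1)^jF_j,$$
where $w$ runs over the positive words of length $n$.

\begin{lem}\label{free}
\begin{enumerate}[\rm(i)]
\item $\|F\|\le\sqrt2$ in every unitary representation.
\item The $F_j$ are mutually orthogonal and $\|F_j\|_2^2\le4/J$.
\item $\sum_l\big\|\sum_jc_jF_jF_l^*\big\|_2^2\le20\sum_j|c_j|^2$ for all scalars $c_j$.
\item There is a set $W$ of $J$ consecutive integers such that $\sum_{j,l\in W}\|F_jF_l^*\|_2^2\ge J/64$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Split $F=R_\la+R_\lb$ according to the first letter. Increasing the length $n$ by one replaces $(R_\la,R_\lb)$ by
$$2^{-1/2}\big(\la(R_\lb+R_\la),\ \lb(R_\lb-R_\la)\big).$$
This preserves $R_\la^*R_\la+R_\lb^*R_\lb$, which equals $1$ for $n=1$. Hence $F^*F\le2$.

(ii) Orthogonality is clear. A positive word $v$ of length $m$ has $\phi(v)=j$ exactly when the letter changes $2j+1$ times along $\la v\lb$. So for $v$ chosen uniformly,
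\begin{equation}\label{local}
\PP(\phi(v)=j)=2^{-m}\binom{m+1}{2j+1}\le\frac2{\sqrt{m+1}}.
\end{equation}
Taking $m=n$ gives $\|F_j\|_2^2\le2/\sqrt n=4/J$.

For the last two assertions we compute $F_jF_l^*$. Let $\mathcal P_i$ be the set of the $4^i/2$ ordered pairs $(u,u')$ of positive words of length $i$ with different last letters. Two distinct positive words of length $n$ can be written uniquely as $uv$ and $u'v$ with $(u,u')\in\mathcal P_i$ for some $1\le i\le n$. The word $u{u'}^{-1}$ is reduced, so it determines $(u,u')$. Its coefficient in $F_jF_l^*$ is $2^{-i}p_{u,u'}(j,l)$, where
$$p_{u,u'}(j,l)=\PP\big(\phi(uv)=j,\ \phi(u'v)=l\big)$$
and $v$ is uniform of length $n-i$. Therefore
\begin{equation}\label{four}
\|F_jF_l^*\|_2^2=\delta_{jl}\|F_j\|_2^4+\sum_{i=1}^n4^{-i}\sum_{(u,u')\in\mathcal P_i}p_{u,u'}(j,l)^2 .
\end{equation}
The difference $\phi(uv)-\phi(u)-\phi(v)$ is $1$ if $u$ ends with $\lb$ and $v$ begins with $\la$, and is $0$ otherwise. Hence, for fixed $(u,u')$, the difference $j-l$ takes at most two values on the support of $p_{u,u'}$.

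(iii) For fixed $l$, each group element thus occurs in at most two of the $F_jF_l^*$. It is enough to show that $\sum_l\|F_jF_l^*\|_2^2\le10$ for every $j$. By \eqref{local},
$$\sum_lp_{u,u'}(j,l)^2\le\PP(\phi(uv)=j)^2\le\frac4{\sqrt{n-i+1}}\,\PP(\phi(uv)=j).$$
The average of the last probability over $u$ is $\|F_j\|_2^2$. So \eqref{four} gives
$$\sum_l\|F_jF_l^*\|_2^2\le\|F_j\|_2^2\Big(1+\sum_{i=1}^n\frac2{\sqrt{n-i+1}}\Big)\le\frac2{\sqrt n}\,(1+4\sqrt n)\le10.$$

(iv) For $w$ uniform of length $n$, $\phi(w)$ is a sum of $n-1$ indicators of mean $1/4$. Adjacent indicators are negatively correlated and the other pairs are independent. So the variance is at most $3n/16$. Let $W$ contain all integers at distance less than $J/2$ from the mean. By Chebyshev's inequality, $\PP(\phi(w)\notin W)\le1/4$.

If $(u,u')$ is uniform in $\mathcal P_i$, then $uv$ and $u'v$ are both uniform. Hence the average of $\sum_{j,l\in W}p_{u,u'}(j,l)$ over $\mathcal P_i$ is at least $1/2$. This sum has at most $2J$ nonzero terms. By the Cauchy--Schwarz inequality, the average of $\sum_{j,l\in W}p_{u,u'}(j,l)^2$ is at least $1/(8J)$. Summing \eqref{four} over $j,l\in W$, we get at least $n/(16J)=J/64$.
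\end{proof}

The function $\phi$ can be read off from an ordering. Fix $0<\kappa<1/2$ and define two strictly increasing maps of $\R$ as follows, where $j\in\Z$:
\begin{align*}
\gamma_\la(s)&=j+\tfrac\kappa2(s-j+1)\quad\text{if } j-\tfrac12\le s<j+\tfrac12,\\
\gamma_\lb(s)&=j+\tfrac\kappa2(s-j)\qquad\quad\text{if } j-1\le s<j .
\end{align*}
For a positive word $w=w_1\cdots w_n$ put $\gamma_w=\gamma_{w_1}\circ\cdots\circ\gamma_{w_n}$, and let $s_0=-\kappa/2$. By induction on the length, $\gamma_w(s_0)-\phi(w)$ lies in $(0,\kappa)$ if $w_1=\la$, and in $(-\kappa,0)$ if $w_1=\lb$ or $w$ is empty. In particular,
\begin{equation}\label{orbit}
|\gamma_w(s_0)-\phi(w)|<\kappa .
\end{equation}

The next lemma replaces the F{\o}lner sets that the free group lacks. The use of Ramsey's theorem is in the spirit of Pestov's theorem on $\operatorname{Aut}(\mathbb Q,<)$ \cite{Pe}. Random increasing sequences with almost indistinguishable subsequences also occur in \cite{JSC}.

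\begin{lem}\label{ramsey}
Let $\gamma_1,\dots,\gamma_b:\R\to\R$ be strictly increasing, let $S\subset\R$ be finite and let $\ell\ge1$. There are a finite set $\Omega$, permutations $\alpha_1,\dots,\alpha_b$ of $\Omega$ and strictly increasing maps $t_\omega:\R\to\R$, $\omega\in\Omega$, with the following properties.
\begin{enumerate}[\rm(i)]
\item No nontrivial reduced word of length at most $4\ell$ in the $\alpha_i^{\pm1}$ has a fixed point.
\item At least half of the points $\sigma\in\Omega$ satisfy
$$t_{\alpha_w\sigma}(\gamma_w(s))=t_\sigma(s)$$
for all $s\in S$ and all positive words $w$ of length at most $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the finite set of all $\gamma_w(s)$ with $s\in S$ and $w$ positive of length less than $\ell$. Put $A_i=\gamma_i(A)$ and $B=A\cup A_1\cup\dots\cup A_b$. Let $\eta>0$. For a probability $\mu$ on the strictly increasing maps $t:B\to\{1,\dots,N\}$, let $\Delta(\mu)$ be the sum over $i$ of the $\ell_1$-distances between the laws of the sets $t(A)$ and $t(A_i)$. By the minimax theorem,
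$$\min_\mu\Delta(\mu)=\max_{\psi}\min_t\sum_{i=1}^b\big[\psi_i(t(A))-\psi_i(t(A_i))\big].$$
Here $\psi=(\psi_1,\dots,\psi_b)$ runs over the maps from the $|A|$-element subsets of $\{1,\dots,N\}$ to $[-1,1]^b$.

Cut $[-1,1]^b$ into cubes of side at most $\eta/(2b)$, and colour each subset by the cube containing its image under $\psi$. The number of colours does not depend on $N$. If $N$ is large, Ramsey's theorem gives a set of size $|B|$ all of whose $|A|$-element subsets have the same colour. Taking for $t$ the map onto this set, we get $\min_\mu\Delta(\mu)\le\eta/2$.

Choose $\mu$ with rational weights and $\Delta(\mu)<\eta$. Write it as the uniform distribution on a finite family $(t_\omega)_{\omega\in\Omega}$, and extend each $t_\omega$ to a strictly increasing map of $\R$. For each $i$ there is a permutation $\alpha_i$ such that $t_{\alpha_i\omega}(A_i)=t_\omega(A)$ for all but a proportion $\eta$ of the points $\omega$. All maps involved are increasing, so this equality of sets means that $t_{\alpha_i\omega}\circ\gamma_i=t_\omega$ on $A$.

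Suppose that this holds for every $i$ at every point $\omega=\alpha_v\sigma$ with $v$ positive of length less than $\ell$. Then $\sigma$ satisfies (ii), by induction on the length of $w$. If $\eta$ is small enough in terms of $b$ and $\ell$, at least half of the points $\sigma$ qualify.

To obtain (i), use residual finiteness to choose a finite quotient $\Gamma$ of the free group in which no nontrivial word of length at most $4\ell$ becomes trivial. Replace $\Omega$ by $\Omega\times\Gamma$ with the diagonal action, and let $t$ ignore the second coordinate.
\end{proof}

We can now build the matrices.

\begin{prop}\label{matrices}
Let $m\ge1$ and let $J$ run over $\{2,4,\dots,2^m\}$. There is a matrix algebra with a trace $\tr$ such that $\tr1=2^{m+1}$, containing
\begin{itemize}
\item projections $0=\Pi_0<\Pi_1<\dots<\Pi_N=1$,
\item a projection $e$ with $\tr e=1$,
\item mutually orthogonal projections $H_J$ with $\tr H_J=J$,
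\item positive matrices $x_{J,\e}$, where $\e$ runs over a finite set $\mathcal S$,
\end{itemize}
with the following two properties.
\begin{enumerate}[\rm(i)]
\item $\dfrac1{|\mathcal S|}\displaystyle\sum_\e x_{J,\e}^q\le24\,J^{q-2}H_J$ for $1\le q\le2$.
\item If $y\ge\Pi_\nu x_{J,\e}\Pi_\nu$ for all $\nu$, then $\tr(eye)\ge2^{-10}$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $J$ let $W_J$ be the set given by Lemma~\ref{free}. Let $c_J$ be the increasing affine map of $\R$ that sends $W_J$ onto the midpoints of the $J$ dyadic subintervals of $[0,1)$ of length $1/J$. For $j\in W_J$, let $h_{J,j}$ be the $L_2$-normalized Haar function of the interval with midpoint $c_J(j)$, positive on its left half.

Take $\kappa=2^{-m-2}$. Apply Lemma~\ref{ramsey} to the $2m$ maps $c_J\gamma_\la c_J^{-1}$ and $c_J\gamma_\lb c_J^{-1}$, with $S=\{c_J(s_0)\}_J$ and $\ell=4^m$.

Let $\mathcal L\subset L_2[0,1)$ be spanned by the indicators of the dyadic intervals $I$ of length $2^{-m-1}$. Denote the centre of $I$ by $u_I$. We work on $\ell_2(\Omega)\otimes\mathcal L$, with $\tr=|\Omega|^{-1}\operatorname{Tr}$. Let $e$ be the projection onto $\ell_2(\Omega)\otimes\one_{[0,1)}$, and $H_J$ the projection onto $\ell_2(\Omega)\otimes\operatorname{span}\{h_{J,j}\}_j$. For $s\in\R$, let $\Pi(s)$ be the projection onto
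$$\operatorname{span}\{\delta_\omega\otimes\one_I:\ t_\omega(u_I)<s\}.$$
The $\Pi_\nu$ are the distinct values of $\Pi(s)$.

Fix $J$ and omit it from the notation. The two permutations attached to $J$ define a unitary representation $w\delta_\sigma=\delta_{\alpha_w\sigma}$ of the free group on $\ell_2(\Omega)$. We regard $F_j$ and $F$ as operators through it. By Lemma~\ref{ramsey}(i), if $Z$ is a linear combination of words of length at most $4n$, then every diagonal entry of $Z$ equals $\tau_0(Z)$. Define $G:\ell_2(\Omega)\to\ell_2(\Omega)\otimes\mathcal L$ and $x$ by
$$G\zeta=\sum_{j\in W}(-1)^jF_j\zeta\otimes h_j,\qquad x=GG^* .$$
For $\e\in\mathcal S=\{-1,1\}^\Omega$ let $D_\e=\operatorname{diag}(\e)\otimes1$, and put $x_\e=D_\e xD_\e$.

(i) Averaging over $\e$ replaces each operator on $\ell_2(\Omega)$ by its diagonal. The averages of $x_\e$ and $x_\e^2$ are therefore supported by $H_J$. They act trivially on $\ell_2(\Omega)$, and in the basis $((-1)^jh_j)_{j\in W}$ they have the matrices
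$$\big[\tau_0(F_jF_{j'}^*)\big]_{j,j'}\qquad\text{and}\qquad\Big[\sum_{l\in W}\tau_0\big(F_jF_l^*\,(F_{j'}F_l^*)^*\big)\Big]_{j,j'} .$$
By Lemma~\ref{free}(ii) and (iii), their norms are at most $4/J$ and $20$. Now use the inequality $s^q\le J^{q-1}s+J^{q-2}s^2$, valid for $s\ge0$.

(ii) Since $D_\e$ commutes with $e$ and the $\Pi_\nu$, it is enough to treat $x$. Put $v_\sigma=F\delta_\sigma\otimes\one_{[0,1)}$. By Lemma~\ref{free}(i) we have $\sum_\sigma v_\sigma v_\sigma^*\le2e$. As $y\ge0$, this gives
\begin{equation}\label{upper}
\frac1{|\Omega|}\sum_\sigma\langle yv_\sigma,v_\sigma\rangle\le2\tr(eye).
\end{equation}

Let $\sigma$ satisfy Lemma~\ref{ramsey}(ii), and put $s=t_\sigma(c(s_0))$. For each positive word $w$ of length $n$ we have $s=t_{\alpha_w\sigma}(c(\gamma_w(s_0)))$. Hence
$$t_{\alpha_w\sigma}(u_I)<s\iff u_I<c(\gamma_w(s_0))\iff u_I<c(\phi(w)).$$
The second equivalence follows from \eqref{orbit}. Indeed, $c$ has slope less than $1$ and maps $\Z$ into $2^{-m-1}\Z$, and $u_I$ is at distance $\kappa$ from the latter set. Consequently,
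$$\Pi(s)v_\sigma=\sum_{j\in\Z}(-1)^jF_j\delta_\sigma\otimes\one_{[0,1)\cap(-\infty,\,c(j))}.$$
For $l\in W$, the inner product of the last indicator with $h_l$ is $\delta_{jl}/(2\sqrt J)$. Therefore $H_J\Pi(s)v_\sigma=G\delta_\sigma/(2\sqrt J)$. Since $y\ge\Pi(s)GG^*\Pi(s)$ and $G^*=G^*H_J$, we obtain
\begin{align*}
\langle yv_\sigma,v_\sigma\rangle\ge\frac1{4J}\|G^*G\delta_\sigma\|^2
&=\frac1{4J}\,\tau_0\Big(\Big(\sum_{j\in W}F_j^*F_j\Big)^2\Big)\\
&=\frac1{4J}\sum_{j,l\in W}\|F_jF_l^*\|_2^2\ge2^{-8},
\end{align*}
by Lemma~\ref{free}(iv). This holds for at least half of the points $\sigma$, so \eqref{upper} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $q<2$. We use the algebra and the trace of Proposition~\ref{matrices}. Let $\rho_1,\rho_2,\dots$ be the Rademacher functions on $[0,1)$ and let $\pi_\nu=\Pi_\nu-\Pi_{\nu-1}$. Put
$$U=\sum_{\nu=1}^N\rho_\nu\pi_\nu,\qquad f_k=|\mathcal S|^{-1/q}\,Ux_{J,\e}U\quad\text{for }k=(J,\e).$$
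The values of $U$ are selfadjoint unitaries. The assumption on $q$ says that $1+p(q-2)/q\le0$. So Proposition~\ref{matrices}(i) gives
\begin{equation}\label{input}
\Big\|\Big(\sum_kf_k^q\Big)^{1/q}\Big\|_p^p\le24^{p/q}\sum_JJ^{1+p(q-2)/q}\le24^{p/q}\,m .
\end{equation}

For every matrix $x\ge0$ and every $\nu\le N$,
$$\E_\nu(UxU)=U\Big(\Pi_\nu x\Pi_\nu+\sum_{\mu>\nu}\pi_\mu x\pi_\mu\Big)U\ge U\Pi_\nu x\Pi_\nu U .$$
Suppose that $g_k\ge\E_\nu f_k$ for all $\nu$. Then Proposition~\ref{matrices}(ii) applies almost everywhere to $y=|\mathcal S|^{1/q}Ug_kU$. The values of $a=UeU$ are projections of trace $1$. Hence, almost everywhere, $\|a\|_{2r}=1$ and
\begin{equation}\label{output}
\sum_k\|ag_ka\|_q^q\ge\sum_k\big(\tr(ag_ka)\big)^q\ge2^{-10q}\,m .
\end{equation}
It follows that $\|g\|_{p,q}\ge2^{-10}m^{1/q}$. Since $q<p$, comparison with \eqref{input} for large $m$ proves the theorem.
\end{proof}

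\section{Maximal inequalities above the critical exponent}\label{sec-pos}

In this section $\M_1\subset\dots\subset\M_N$ are unital $*$-subalgebras of $\M$, and $\E_\nu$ are the corresponding trace preserving conditional expectations. We need three known results.

\smallskip
\noindent\emph{Cuculescu's theorem} \cite{Cu}. For $x\ge0$ and $\lambda>0$ there are decreasing projections $P_\nu\in\M_\nu$ with $P_\nu\E_\nu(x)P_\nu\le\lambda$ and $\tau(1-P_N)\le\tau(x)/\lambda$.

\smallskip
\noindent\emph{The Marcinkiewicz theorem of Junge and Xu} \cite[Theorem~3.1]{JX}. Let $S_\nu$ be positive linear contractions of $\M$, and let $1\le q_0<q<\infty$. Suppose that for all $x\ge0$ and $\lambda>0$ there is a projection $\pi$ with $\pi S_\nu(x)\pi\le\lambda$ for all $\nu$ and $\tau(1-\pi)\le(C_0\|x\|_{q_0}/\lambda)^{q_0}$. Then for every $x\ge0$ there is $z$ with $S_\nu(x)\le z$ for all $\nu$ and $\|z\|_q\lesssim C_0^{q_0/q}\|x\|_q$.

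\smallskip
\noindent\emph{Epstein's theorem} \cite{Ep}. For $y\ge0$ and $q\ge1$, the function $w\mapsto\tau\big((y^{1/2}w^{1/q}y^{1/2})^q\big)$ is concave on the positive cone.

\smallskip
The first lemma is a variant of Cuculescu's construction in which each increment lies below the current value of the martingale.

\begin{lem}\label{greedy}
Let $0\le x\le1$ and $\lambda>0$. There are $b_\nu\in\M_\nu$ with $0\le b_\nu\le\E_\nu x$ such that $b=\sum_\nu b_\nu$ satisfies
$$\E_\nu x\le\lambda+b\quad\text{for all }\nu,\qquad\tau(b)\le\tau(x)/\lambda .$$
\end{lem}

\begin{proof}
Put $a_0=\lambda1$ and define recursively
$$s_\nu=a_{\nu-1}^{-1/2}\,\E_\nu(x)\,a_{\nu-1}^{-1/2},\qquad b_\nu=a_{\nu-1}^{1/2}(s_\nu-1)_+a_{\nu-1}^{1/2},\qquad a_\nu=a_{\nu-1}+b_\nu .$$
These elements belong to $\M_\nu$. We have $a_\nu=a_{\nu-1}^{1/2}\max(s_\nu,1)\,a_{\nu-1}^{1/2}$, so $\E_\nu x\le a_\nu\le\lambda+b$. Moreover, $\tau(a_{\nu-1}^{-1}x)=\tau(s_\nu)$ and $\tau(a_\nu^{-1}x)=\tau(\min(s_\nu,1))$. Subtracting and summing over $\nu$, we get
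$$\sum_\nu\tau\big((s_\nu-1)_+\big)\le\tau(a_0^{-1}x)=\tau(x)/\lambda .$$

Let $c=a_{\nu-1}^{1/2}s_\nu^{1/2}$ and $\psi(s)=(1-1/s)_+$, with $\psi(0)=0$. Then $b_\nu=c\,\psi(s_\nu)\,c^*$ and $cc^*=\E_\nu x\le1$. Hence $b_\nu\le\E_\nu x$ and $\tau(b_\nu)\le\tau(\psi(s_\nu))\le\tau((s_\nu-1)_+)$.
\end{proof}

Let $e$ and $Q$ be projections and let $0<\delta\le1$. We call $Q$ \emph{$\delta$-remote from $e$} if there are projections $P_\nu\in\M_\nu$ such that $Q\le P_\nu$ and $P_\nu\E_\nu(e)P_\nu\le\delta$ for all $\nu$.

\begin{lem}\label{remote}
Let $0<\theta<\min(1,q-1)$, and let $Q$ be $\delta$-remote from $e$. For every $x=QxQ\ge0$ there is $z$ such that $e\,\E_\nu(x)\,e\le z$ for all $\nu$ and $\|z\|_q\lesssim\delta^{\theta/q}\|x\|_q$.
\end{lem}

\begin{proof}
Consider the positive contractions $S_\nu(x)=e\,\E_\nu(QxQ)\,e$. We claim that for $0\le x\le1$ and $\lambda>0$ there is a projection $\pi$ such that
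\begin{equation}\label{restricted}
\pi S_\nu(x)\pi\le2\lambda\quad\text{for all }\nu,\qquad\tau(1-\pi)\le\min\Big(\frac1\lambda,\frac\delta{\lambda^2}\Big)\tau(x)\le\frac{\delta^\theta\tau(x)}{\lambda^{1+\theta}} .
\end{equation}

For the bound $1/\lambda$, let $P$ be the last Cuculescu projection of $QxQ$ at level $\lambda$. Let $\pi$ be the projection onto the kernel of $(1-P)e$. Then $e\pi=Pe\pi$, so $\pi S_\nu(x)\pi\le\lambda$. Also $\tau(1-\pi)\le\tau(1-P)\le\tau(x)/\lambda$.

For the bound $\delta/\lambda^2$, apply Lemma~\ref{greedy} to $QxQ$. Let $P_\nu$ be as in the definition of remoteness. Since $0\le b_\nu\le\E_\nu(QxQ)\le P_\nu$, we have $b_\nu=P_\nu b_\nu P_\nu$. Thus
$$\tau(eb_\nu)=\tau(\E_\nu(e)b_\nu)\le\delta\,\tau(b_\nu),$$
and so $\tau(ebe)\le\delta\tau(x)/\lambda$. Since $S_\nu(x)\le\lambda+ebe$, we can take $\pi=\one_{[0,\lambda]}(ebe)$. This proves \eqref{restricted}.

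Now fix $1+\theta<q_0<q$. Let $x\ge0$ be arbitrary, and let $\chi_i$ be its spectral projection for the interval $(2^{i-1}\lambda,2^i\lambda]$, $i\ge1$. Then $x\le\lambda+\sum_i2^i\lambda\chi_i$. Apply \eqref{restricted} to $\chi_i$ at level $2^{-i}i^{-2}$, and let $\pi$ be the infimum of the resulting projections. Then $\pi S_\nu(x)\pi\le5\lambda$ and
$$\tau(1-\pi)\le\delta^\theta\sum_{i\ge1}(2^ii^2)^{1+\theta}\tau(\chi_i)\lesssim\delta^\theta\lambda^{-q_0}\|x\|_{q_0}^{q_0}.$$
The theorem of Junge and Xu completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
(i)$\Rightarrow$(ii). By (i) we can choose $\theta$ with $1-q/p<\theta<\min(1,q-1)$. Then $\theta/q>1/r$.

Let $(x_k)$ be a positive sequence. Let $v=\sum_{j\in\Lambda}2^je_j$, where $\Lambda\subset\Z$ is finite and the $e_j$ are nonzero projections with sum $1$. We first find elements $z_k$ such that
\begin{equation}\label{weighted}
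v^{1/2}\E_\nu(x_k)v^{1/2}\le z_k\quad\text{for all }\nu,\qquad\Big(\sum_k\|z_k\|_q^q\Big)^{1/q}\lesssim\|v\|_r\|x\|_{p,q}.
\end{equation}

Let $Q_{j,0}=1$. For $l\ge1$, let $Q_{j,l}$ be the infimum of the last Cuculescu projections of $e_j$ at the levels $2^{-1},\dots,2^{-l}$. Then $Q_{j,l}$ is $2^{-l}$-remote from $e_j$, and $\tau(1-Q_{j,l})\le2^{l+1}\tau(e_j)$. Take $L$ so large that $2^L\tau(e_j)\ge\tau(1)$ for all $j$. Put $D_{j,l}=Q_{j,l}-Q_{j,l+1}$ for $0\le l<L$, and $D_{j,L}=Q_{j,L}$. For each $j$ these projections have sum $1$, and $\tau(D_{j,l})\le2^{l+2}\tau(e_j)$.

Set $V_l=\sum_j2^jD_{j,l}$. Since $\sum_{j<i}2^jD_{j,l}\le2^i$, the spectral projection of $V_l$ for $(2^i,\infty)$ has trace at most $\sum_{j\ge i}\tau(D_{j,l})$. Therefore
\begin{equation}\label{Vl}
\|V_l\|_r^r\lesssim\sum_j2^{jr}\tau(D_{j,l})\lesssim2^l\|v\|_r^r .
\end{equation}

We treat all $j$ at once in the algebra $\M\otimes M_\Lambda$, with the trace $\tau\otimes\operatorname{Tr}$ and the filtration $\M_\nu\otimes M_\Lambda$. Put
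$$\tilde e=\operatorname{diag}(e_j)_j,\qquad\tilde D_l=\operatorname{diag}(D_{j,l})_j,\qquad\tilde x_k=\big[2^{(i+j)/2}x_k\big]_{i,j}\ge0 .$$
Then $\tilde D_l$ is $2^{-l}$-remote from $\tilde e$. We have $\tilde D_l\tilde x_k\tilde D_l=cx_kc^*$, where the column $c=(2^{j/2}D_{j,l})_j$ satisfies $c^*c=V_l$. So Lemma~\ref{remote} gives elements $z_{k,l}$ with
$$\tilde e\,\E_\nu(\tilde D_l\tilde x_k\tilde D_l)\,\tilde e\le z_{k,l},\qquad\|z_{k,l}\|_q\lesssim2^{-l\theta/q}\big\|V_l^{1/2}x_kV_l^{1/2}\big\|_q .$$
Since $\sum_l\tilde D_l=1$ and $\sum_{l\ge0}(l+2)^{-2}\le1$, the Cauchy--Schwarz inequality gives
$$\tilde x_k\le\sum_l(l+2)^2\tilde D_l\tilde x_k\tilde D_l .$$
The row $R=(e_j)_j$ is a contraction, and $R\,\tilde e\,\E_\nu(\tilde x_k)\,\tilde e\,R^*=v^{1/2}\E_\nu(x_k)v^{1/2}$. Hence $z_k=\sum_l(l+2)^2Rz_{k,l}R^*$ satisfies the first half of \eqref{weighted}. By Minkowski's inequality, the definition of $\|x\|_{p,q}$ and \eqref{Vl},
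$$\Big(\sum_k\|z_k\|_q^q\Big)^{1/q}\lesssim\sum_{l\ge0}(l+2)^2\,2^{-l\theta/q}\,2^{l/r}\,\|v\|_r\|x\|_{p,q}.$$
The series converges, and \eqref{weighted} follows.

It remains to make the majorants independent of $v$. Let $Y$ be the convex set of sequences $y$ with $y_k\ge\E_\nu x_k$ for all $\nu$ and $k$. Let $K$ be the compact convex set of all $w\ge0$ with $\|w\|_{r/q}\le1$. On $Y\times K$ define
$$\Phi(y,w)=\sum_k\big\|w^{1/(2q)}y_kw^{1/(2q)}\big\|_q^q=\sum_k\tau\big((y_k^{1/2}w^{1/q}y_k^{1/2})^q\big).$$
This function is continuous and convex in $y$. By Epstein's theorem it is concave in $w$. Its maximum over $w$ is $\|y\|_{p,q}^q$.

Given $w\in K$, round up the spectrum of $w^{1/q}$ to obtain $v$ as above with $v\ge w^{1/q}$ and $\|v\|_r\le3$. By \eqref{weighted}, the sequence $y_k=v^{-1/2}z_kv^{-1/2}$ belongs to $Y$, and
$$\Phi(y,w)\le\sum_k\|z_k\|_q^q\lesssim\|x\|_{p,q}^q .$$
The minimax theorem now gives $\inf_{y\in Y}\|y\|_{p,q}\lesssim\|x\|_{p,q}$, which is (ii).

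\smallskip
In (iii) and (iv) it suffices to treat finitely many values of $t$ with a uniform constant. Indeed, the corresponding sets of admissible majorants are weakly compact and have the finite intersection property.

\smallskip
(ii)$\Rightarrow$(iii). As in \cite{Me}, there are finitely many dyadic systems on $\R$ such that every interval lies in an interval of comparable length from one of them. So it is enough to consider finitely many generations of one system. Replace $f$ by its conditional expectation onto the finest of these generations, which does not increase $\|f\|_{p,q}$. Then apply (ii) to the algebra of step functions on each interval of the coarsest generation.

\smallskip
(iii)$\Rightarrow$(i). For $f\ge0$ the dyadic averages satisfy $\E_\nu f\le2B_{2^{-\nu}}f$. So this implication follows from Theorem~\ref{main} and \eqref{naive}.

\smallskip
(iii)$\Leftrightarrow$(v). The heat and Poisson kernels are averages of the kernels of the $B_t$. Conversely, the kernel of each $B_t$ is at most an absolute constant times a heat kernel, and likewise for the Poisson kernel.

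\smallskip
(iv)$\Rightarrow$(iii). Apply (iv) to the left and to the right translations.

\smallskip
(iii)$\Rightarrow$(iv). We use the transference argument of \cite[Section~2]{Xu}. Let $t$ run over a finite subset of $(0,a]$. Let $\mathcal Y$ be the finite dimensional real space of families $(z_{k,t})$ of selfadjoint matrices, with the norm
$$\inf\big\{\|y\|_{p,q}:\ -y_k\le z_{k,t}\le y_k\text{ for all }k,t\big\}.$$
By a measurable choice of almost minimizers, $\FS$ amounts to the inequality $\|(A_tf_k)\|_{L_p(X;\mathcal Y)}\lesssim\|f\|_{p,q}$ for positive $f_k$.

Positive contractions between $L_p$-spaces are contractive on functions with values in any normed space, and they preserve positivity of matrix-valued functions. By Fendler's dilation theorem \cite{Fe}, $T_t=PS_tD$, where $P$ and $D$ are positive contractions and $\{S_t\}$ is a strongly continuous group of positive isometries on another $L_p$-space. So we may assume that $\{T_t\}$ is itself such a group.

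Let $b>0$ and $0<s<b$. Then $A_tT_sf(\xi)$ is the mean over $[s,s+t]$ of the positive function $u\mapsto\one_{[0,a+b]}(u)\,T_uf(\xi)$. This mean is at most twice the average $B_t$ of the same function at $s$. Applying (iii) for almost every $\xi$, we get
$$b\,\|(A_tf_k)\|_{L_p(X;\mathcal Y)}^p=\int_0^b\|(A_tT_sf_k)\|_{L_p(X;\mathcal Y)}^p\,ds\lesssim(a+b)\|f\|_{p,q}^p .$$
Taking $b=a$ gives (iv).
\end{proof}

\section{Further remarks and problems}

If $\sum_k|f_k|^q\le1$ on $[0,1)$, then the classical vector-valued maximal function is exponentially integrable \cite{FS}. For matrices and $q<2$, only the moments below a certain order survive.

\begin{prop}
Let $1<q<2$ and $p>q$, and give $M_d$ its normalized trace. Consider positive functions $f_k:[0,1)\to M_d$ with $\sum_kf_k^q\le1$. Let $\mathcal N(f)$ be the infimum of $\|g\|_{p,q}$ over all $g$ such that $g_k$ dominates the dyadic averages of $f_k$. Then $\sup_{d,f}\mathcal N(f)$ is finite for $p<q/(2-q)$ and infinite for $p>q/(2-q)$.
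\end{prop}

\begin{proof}
Finiteness follows from Theorem~\ref{char} and \eqref{naive}. For the second assertion, use Proposition~\ref{matrices} with the single value $J=2^m$, and put
$$f_\e=\big(24J^{q-2}|\mathcal S|\big)^{-1/q}\,Ux_{J,\e}U .$$
Then $\sum_\e f_\e^q\le1$. The argument for \eqref{output} gives $\|g\|_{p,q}\gtrsim J^{2/q-1}$ with respect to $\tr$. Normalizing the trace divides this norm by $(2J)^{1/p}$. It remains to note that $2/q-1-1/p>0$.
\end{proof}

Muckenhoupt's theorem holds for operator-valued martingales with scalar weights \cite{GJOW}. With operator-valued weights it fails below $L_2$, even under the $A_1$ condition in the operator order.

\begin{prop}
For every $1<q<2$ there is a constant $K$ with the following property. For every $C$ there are $d$ and positive dyadic step functions $w,f:[0,1)\to M_d$ such that $w$ is invertible, $\E_\nu w\le Kw$ for all $\nu$, and
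$$\big\|w^{1/(2q)}gw^{1/(2q)}\big\|_q>C\,\big\|w^{1/(2q)}fw^{1/(2q)}\big\|_q$$
whenever $g\ge\E_\nu f$ for all $\nu$.
\end{prop}

\begin{proof}
Take $p=q/(2-q)$ and $u=r/q>1$. Let $f_k$ and $w_0=UeU$ be as in the proof of Theorem~\ref{main}. Then $\|w_0\|_u=1$. By Junge's Doob inequality \cite{Ju} there is $c=c(u)\ge1$ such that we can choose step functions $w_1,w_2,\dots$ of generation $N$ with
$$w_{i+1}\ge\E_\nu w_i\quad\text{for all }\nu,\qquad\|w_{i+1}\|_u\le c\|w_i\|_u .$$
Put $w=\eta+\sum_{i\ge0}(2c)^{-i}w_i$, where $\eta>0$ is so small that $\|w\|_u\le3$. Then $\E_\nu w\le2cw$. By \eqref{naive} and \eqref{input},
$$\sum_k\big\|w^{1/(2q)}f_kw^{1/(2q)}\big\|_q^q\le3\|f\|_{p,q}^q\lesssim m^{q/p}.$$
On the other hand, $w_0=w_0^{1/q}\le w^{1/q}$ by operator monotonicity. So \eqref{output} shows that any majorants $g_k$ satisfy
$$\sum_k\big\|w^{1/(2q)}g_kw^{1/(2q)}\big\|_q^q\ge2^{-10q}\,m .$$
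For large $m$, one of the $f_k$ therefore has the required property, with $K=2c$.
\end{proof}

Lemma~\ref{ramsey} produces matrices of enormous size, so our proof gives a very weak lower bound in terms of the dimension.

\begin{pb}
For $1<q\le2p/(p+1)$, what is the order of growth in $d$ of the best constant in the Fefferman--Stein inequality for $M_d$-valued functions?
\end{pb}

In Theorem~\ref{char}(iv) the semigroup acts only on the commutative variable.

\begin{pb}
Let $2p/(p+1)<q<p$. Do the ergodic averages of every positive Dunford--Schwartz semigroup on a semifinite von Neumann algebra, in the sense of \cite{JX}, satisfy $\FS$?
\end{pb}

\end{document}
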